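\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\P{{\bf P}}
\def\T{{\cal T}}
\def\phi{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}

\begin{document}

\title{\bf Thom polynomials and partial fractions:\\
the singularities $A_3(-)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pushing forward along three projective bundles and splitting one fraction
into two, we give a short, self-contained proof of the theorem of Lascoux
and Pragacz on the Schur function expansion of the Thom polynomial of the
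Morin singularity $A_3: (\C^{\bullet},0)\to(\C^{\bullet+k},0)$, for every
$k\ge 0$.
\end{abstract}

\section{Introduction}

The points where a general holomorphic map has a prescribed singularity
form a cycle, whose class is a universal polynomial in Chern classes: the
{\it Thom polynomial} of the singularity (see \cite{T}, \cite{Rim},
\cite{FR}). For the singularities $A_3$ of maps
$(\C^{\bullet},0)\to(\C^{\bullet+k},0)$, Lascoux and Pragacz \cite{LP}
found the Schur function expansion of this polynomial for all $k\ge0$ at
once. With $r=k+1$, it is a sum $F_r+H_r$. The coefficients of $F_r$ are
Schur polynomials evaluated at the numbers $2$ and $3$, and those of $H_r$
fill a ``Pascal staircase''. This is Theorem \ref{main} below, and we give
a short proof of it in Section \ref{result}.

The proof in \cite{LP} (see also the survey \cite{OP}) checks Rim\'anyi's
restriction equations, which depend on the classification of singularities
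of small codimension and on their symmetry groups. It takes the properties
of $F_r$ from \cite{P2}. It then evaluates $F_r$ and $H_r$ separately at
the singularity $III_{2,2}$, using the factorization of supersymmetric
Schur functions, two recurrences on $r$, multi-Schur functions, and a
summation over the staircase.

Our proof needs none of these. Starting from the definition, we use the
push-forward formula for a projective bundle to encode the Thom polynomial
by the left-hand side of the identity
\begin{multline}\label{split}
\frac{1}{(y-2x)(z-2x)(z-x-y)}\\
=\frac{1}{(y-2x)(z-2x)(z-3x)}+\frac{1}{(z-2x)(z-3x)(z-x-y)}\,.
\end{multline}
We then expand geometric series, and find that {\it the first fraction on
the right is $F_r$ and the second one is $H_r$}. The rule of the staircase
is just multiplication by $x+y$.

\smallskip

A formula for this Thom polynomial in Chern monomials was announced by
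B\'erczi, Feh\'er and Rim\'anyi \cite{BFR}, and the Schur function
expansion was announced by Pragacz \cite{P1}.

The encoding by a rational function (Proposition \ref{gen}) is not new. It
is the case $d=3$ of the residue formula of B\'erczi and Szenes \cite{BSz}
for the singularities $A_d$, proved by equivariant localization. Kazarian
\cite{Ka} extended that formula to all contact singularities by means of
his non-associative Hilbert scheme. He also rewrote it as a sum of
determinants \cite[Sect.~3]{Ka}, whose indices need not be partitions. We
prove the case that we need from scratch. Our tower of projective bundles
is in substance the case $(1,1,1)$ of Kazarian's construction, and we push
forward in his manner; but we place the tower inside a symmetric algebra,
where it can be handled by linear algebra. The use of test curves goes
back to Porteous \cite{Po}.

What we have not found in the literature is the passage from the rational
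function to the theorem of Lascoux and Pragacz, that is, the splitting
(\ref{split}) and Lemmas \ref{LF} and \ref{LH}. The same holds for the
computation in the Appendix, which shows that three residues can replace
the tower if one grants the restriction equations. The proof of Theorem
\ref{main} does not use the Appendix.

\section{Reminder on Thom polynomials}

We follow \cite[Sect.~2]{FR} and \cite[Sect.~2]{Ka}. Fix $r=k+1\ge1$. Let
$V$ and $W$ be complex vector spaces of dimensions $m\ge1$ and $n=m+r-1$,
and let $G=GL(V)\times GL(W)$. Denote by $J$ the vector space of $4$-jets
of maps $f:(V,0)\to(W,0)$. The local algebra of a jet $f$ is
$$
Q_f=\C[[\xi_1,\dots,\xi_m]]\big/
\bigl((f_1,\dots,f_n)+(\xi_1,\dots,\xi_m)^5\bigr)\,.
$$
The jets of type $A_3$ form the set
$$
\Omega=\{f\in J:\ Q_f\cong\C[t]/(t^4)\}\,.
$$
It is not empty, as it contains
$(\xi_1,\dots,\xi_{m-1},\xi_m^4,0,\dots,0)$.

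\begin{definition}
The Thom polynomial $\T_r$ of $A_3$ is the polynomial in the variables
$S_1,S_2,\dots$ which, for every $m$, becomes the equivariant class
$[\overline\Omega]\in H^*_G(J)=H^*_G({\rm pt})$ when we substitute
$S_i=c_i(W-V)$.
\end{definition}

There is at most one such polynomial, because the first $m$ of the classes
$c_i(W-V)$ are algebraically independent. For a general map $f:X\to Y$ of
relative dimension $k$, the substitution $S_i=c_i(f^*TY-TX)$ turns $\T_r$
into the class of the closure of the set of $A_3$-points ({\it loc.cit.}).
This $S_i$ is the class written $S_i(T^*X-f^*T^*Y)$ in \cite{LP}. We set
$S_0=1$, and $S_i=0$ for $i<0$.

\smallskip

We shall use two standard facts \cite[Sects.~1.4, 3.1, 3.2]{F}, which also
hold equivariantly \cite{EG}. First, a proper map which is birational onto
its image sends the fundamental class to the class of the image. Second,
let $\pi:\P(E)\to B$ be the bundle of lines in a vector bundle $E$ of rank
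$m$, let $L$ be the tautological line bundle, and let $\tau=c_1(L^*)$.
Then $\pi_*(\tau^a)=c_{a-m+1}(-E)$ for $a\ge0$. For a $G$-equivariant $E$,
put
$$
C_E(t)=\sum_{l\ge0}c_l(V-E)\,t^{-l}\,.
$$

\begin{lemma}\label{push}
Let $h(t)$ be a polynomial with coefficients in $H^*_G(B)$. Then
$\pi_*\bigl(h(\tau)\,c_n(L^*\otimes W)\bigr)$ is obtained from the series
$h(t)C_E(t)$ by replacing each power $t^a$, $a\in\Z$, with $S_{r+a}$.
\end{lemma}
\proof
We may take $h=t^a$, $a\ge0$. As
$c_n(L^*\otimes W)=\sum_l c_l(W)\tau^{n-l}$, the push-forward is
$$
\sum_l c_l(W)\,c_{r+a-l}(-E)=c_{r+a}(W-E)
=\sum_l c_l(V-E)\,S_{r+a-l}\,.\ \Box
$$

\section{Reminder on Schur functions}

For arbitrary integers $i_1,i_2,i_3$, we set
$$
S_{i_1,i_2,i_3}=\bigl|S_{i_p+p-q}\bigr|_{1\le p,q\le3}\,.
$$
For $0\le i_1\le i_2\le i_3$ this is a {\it Schur function}; as in
\cite{LP}, partitions are written increasingly and zero parts may be
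omitted. For $i_1<0$ the determinant vanishes, since its first row does.

The value of a Schur polynomial in two variables at the numbers $2,3$ is a
quotient of two alternants \cite[I.3]{M}, with denominator $3-2=1$:
\begin{equation}\label{s23}
S_{j_1,j_2}(2,3)=2^{j_1}3^{j_2+1}-3^{j_1}2^{j_2+1}
\qquad(0\le j_1\le j_2)\,.
\end{equation}

The next definition is a form of the classical device of raising operators
({\it loc.cit.}).

\begin{definition}
For a formal sum of Laurent monomials in $x,y,z$, all of the same degree,
define $\sigma$ term by term by
$$
\sigma(x^ay^bz^c)=S_{r+a}\,S_{r+b}\,S_{r+c}\,.
$$
Only finitely many terms survive, since $a,b,c$ must be $\ge-r$. For such
a sum $K$, put
$$
\langle K\rangle=\sigma\bigl((y-x)(z-x)(z-y)\,K\bigr)\,.
$$
\end{definition}

Writing $(y-x)(z-x)(z-y)$ as the Vandermonde determinant with rows
$(z^2,z,1)$, $(y^2,y,1)$, $(x^2,x,1)$, we get
\begin{equation}\label{mono}
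\langle x^ay^{b-1}z^{c-2}\rangle=S_{r+c,\,r+b,\,r+a}\,.
\end{equation}
Since $\sigma$ is symmetric in $x,y,z$, the bracket is {\it alternating}:
exchanging two exponents of a monomial changes the sign of its bracket. In
particular, the bracket of a monomial with two equal exponents is zero.

Fractions will always be expanded in the domain $|x|\ll|y|\ll|z|$, that
is, as Laurent monomials times power series in $x/y$ and $y/z$. This
expansion respects sums and products.

\smallskip

Finally, the $h$-{\it part} of $\T_r$ (see \cite{P2}) collects the terms
of its Schur function expansion whose partitions contain the rectangle
$(r+h-1)^h$ but not the rectangle $(r+h)^{h+1}$.

\section{Main result and its proof}\label{result}

We recall the two functions of \cite{LP}. The first is
$$
F_r=\sum_{0\le j_1\le j_2\le r}S_{j_1,j_2}(2,3)\,
S_{r-j_2,\,r-j_1,\,r+j_1+j_2}\,.
$$
For the second, define integers $e_{i,j}$, for $i\ge2$ and $j\ge0$, by
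\begin{gather}
\sum_{i\ge2}e_{i,0}\,t^{i-2}=\frac{5-6t}{(1-t)(1-2t)(1-3t)}
=5+24t+89t^2+\cdots\,,\label{e1}\\
e_{i,j}=0\quad\hbox{if }\ 2j>i-2\,,\label{e2}\\
e_{i,j}=e_{i-1,j-1}+e_{i-1,j}\quad\hbox{if }\ 0<2j\le i-2\,,\label{e3}
\end{gather}
and set
$$
H_r=\sum_{i=2}^{r}\ \sum_{0\le2j\le i-2}e_{i,j}\,
S_{r-i,\,r+j+1,\,r+i-j-1}\,.
$$
(Our $i$ is $r-i$ in the double sum for $H_r$ in \cite{LP}.) For example,
$$
F_1=S_{111}+5S_{12}+6S_3\,,\quad H_1=0\,,\quad H_2=5S_{33}\,,\quad
H_3=5S_{144}+24S_{45}\,.
$$

\begin{theorem}[Lascoux--Pragacz]\label{main}
For every $r\ge1$, we have $\T_r=F_r+H_r$.
\end{theorem}

In $F_r$ the largest part of each partition is $\ge r$ and the middle part
is $\le r$. In $H_r$ the middle part is $\ge r+1$ and the smallest part is
$\le r-2$. So the theorem also says that $F_r$ is the $1$-part of $\T_r$,
that $H_r$ is its $2$-part, and that all further parts vanish.

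\medskip

We begin the proof by parametrizing $\overline\Omega$. We identify $J$,
equivariantly, with $\Hom(V\oplus\Sym^2V\oplus\Sym^3V\oplus\Sym^4V,\,W)$:
the linear map $\phi$ corresponds to the jet
$$
f(\xi)=\phi(\xi+\xi^2+2\xi^3+\xi^4)\,,\qquad \xi\in V\,.
$$
Products are taken in the symmetric algebra of $V$, and the factor $2$
serves to simplify (\ref{curve}) below.

Let $M$ be the variety of flags $0=D_0\subset D_1\subset D_2\subset D_3$
in this algebra, with $\dim D_i=i$, such that
$$
D_i\subset V\oplus D_1D_{i-1}\qquad(i=1,2,3)\,.
$$
Given $D_1,\dots,D_{i-1}$, to choose $D_i$ is to choose a line
$L_i=D_i/D_{i-1}$ in
$$
E_i=(V\oplus D_1D_{i-1})/D_{i-1}\,.
$$
The symmetric algebra has no zero-divisors, so
$D_1D_{i-1}\cong L_1\otimes D_{i-1}$ and $E_i$ has rank $m$. Thus $M$ is a
tower of three projective bundles $\P(E_1)$, $\P(E_2)$, $\P(E_3)$. Put
$$
Z=\{(D_\bullet,\phi)\in M\times J:\ \phi(D_3)=0\}\,.
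$$
This is a vector bundle over $M$, hence irreducible, and the projection
$\rho:Z\to J$ is proper.

\begin{lemma}\label{bir}
The map $\rho$ sends $Z$ birationally onto $\overline\Omega$.
\end{lemma}
\proof
The conditions $\dim(V\cap\Ker\phi)\le1$ and $\dim Q_f\le4$ define an open
set $U\subset J$ which contains $\Omega$. It suffices to show that
$\rho^{-1}(U)$ is mapped bijectively onto $\Omega$. Let $\phi\in U$.

Suppose that $\phi$ kills a flag $D_\bullet\in M$. Then
$V\cap\Ker\phi=D_1=\C u$ for some $u\ne0$. For $i=2,3$, the space
$(V\oplus uD_{i-1})\cap\Ker\phi$ contains $D_i$, and its projection to
$uD_{i-1}$ has kernel $\C u$. Counting dimensions, we see that this space
equals $D_i$ and that the projection is onto. Hence the flag is unique,
and it is spanned successively by
\begin{equation}\label{vect}
u\,,\qquad v+u^2\,,\qquad w+u(v+u^2)
\end{equation}
for some $v,w\in V$. Conversely, for any $u\ne0$, $v$, $w$, these three
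vectors span a flag of $M$.

Now for the curve $\gamma(t)=tu+t^2v+2t^3w$ we have
\begin{equation}\label{curve}
f(\gamma(t))\equiv t\,\phi(u)+t^2\phi(v+u^2)+2t^3\phi(w+uv+u^3)
\pmod{t^4}\,.
\end{equation}
So $\phi$ kills a flag of $M$ exactly when $f$ vanishes modulo $t^4$ on
some curve with $\gamma(0)=0$ and $\gamma'(0)\ne0$. This means that there
is a surjection of algebras $Q_f\to\C[t]/(t^4)$. As $\dim Q_f\le4$, it
means that $f\in\Omega$.
\qed

\begin{proposition}[cf.~\cite{BSz}, \cite{Ka}]\label{gen}
For $r\ge1$, we have
$$
\T_r=\Bigl\langle\frac{1}{(y-2x)(z-2x)(z-x-y)}\Bigr\rangle\,.
$$
\end{proposition}
\proof
The variety $Z$ is the kernel of the surjection of vector bundles
$M\times J\to\Hom(D_3,W)$, so its class in $M\times J$ is
$\prod_{i=1}^3c_n(L_i^*\otimes W)$. By Lemma \ref{bir}, the class
$[\overline\Omega]$ is the push-forward of this product down the tower.

Write $x,y,z$ for $c_1(L_1^*),c_1(L_2^*),c_1(L_3^*)$. Since
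$V-E_i=D_{i-1}-L_1\otimes D_{i-1}$ as virtual bundles, we have
$$
C_{E_3}(z)=\frac{(z-x)(z-y)}{(z-2x)(z-x-y)}\,,\qquad
C_{E_2}(y)=\frac{y-x}{y-2x}\,,\qquad C_{E_1}(x)=1\,,
$$
where in each series the argument is a formal variable. We apply Lemma
\ref{push} to $\P(E_3)$, $\P(E_2)$ and $\P(E_1)$ in turn. The first step
leaves a polynomial in $x,y$ and the second a polynomial in $x$, with
coefficients in $\Z[S_1,S_2,\dots]$, so the lemma applies each time. The
result is $\sigma\bigl(C_{E_1}(x)C_{E_2}(y)C_{E_3}(z)\bigr)$, which is the
stated bracket.
\qed

It remains to compute the brackets of the two fractions on the right of
(\ref{split}). Both contain the factor
\begin{equation}\label{geo}
\frac{1}{(z-2x)(z-3x)}=\frac1x\Bigl(\frac1{z-3x}-\frac1{z-2x}\Bigr)
=\sum_{q\ge0}(3^q-2^q)\,x^{q-1}z^{-q-1}\,.
\end{equation}

\begin{lemma}\label{LF}
We have \
$\displaystyle\Bigl\langle\frac{1}{(y-2x)(z-2x)(z-3x)}\Bigr\rangle=F_r$.
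\end{lemma}
\proof
By (\ref{geo}), the fraction equals
$$
\sum_{p,q\ge0}2^p(3^q-2^q)\,x^{p+q-1}y^{-p-1}z^{-q-1}\,.
$$
The bracket is alternating in $y,z$. Pairing the terms $(p,q)$ and
$(q,p)$, and using (\ref{mono}), we obtain
$$
\sum_{0\le p<q}(2^p3^q-3^p2^q)\,S_{r-q+1,\,r-p,\,r+p+q-1}\,.
$$
Put $j_1=p$ and $j_2=q-1$. The terms with $j_2>r$ vanish, and by
(\ref{s23}) the others add up to $F_r$.
\qed

\begin{lemma}\label{LH}
We have \
$\displaystyle\Bigl\langle\frac{1}{(z-2x)(z-3x)(z-x-y)}\Bigr\rangle=H_r$.
\end{lemma}
\proof
The fraction equals $\sum_{i\ge1}g_i(x,y)\,z^{-i-2}$, where $g_i$ is a
homogeneous polynomial of degree $i-1$. Write
$$
d_i=g_i(x,y)-g_i(y,x)=\sum_{j=0}^{i-1}d_{i,j}\,x^{i-1-j}y^j\,.
$$
The bracket is alternating in $x,y$. Pairing the terms $x^{i-1-j}y^j$ and
$x^jy^{i-1-j}$ of $g_i$, and using (\ref{mono}), we obtain
$$
\sum_{i\ge2}\ \sum_{0\le2j\le i-2}d_{i,j}\,S_{r-i,\,r+j+1,\,r+i-j-1}\,.
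$$
The terms with $i>r$ vanish. So it is enough to show that
$d_{i,j}=e_{i,j}$ for $i\ge2$ and $2j\le i-1$.

Multiplying the fraction by $z-x-y$ and comparing with (\ref{geo}), we get
$g_1=1$ and $g_i=(x+y)g_{i-1}+(3^i-2^i)x^{i-1}$. Therefore
\begin{equation}\label{rec}
d_1=0\,,\qquad d_i=(x+y)\,d_{i-1}+(3^i-2^i)(x^{i-1}-y^{i-1})
\quad(i\ge2)\,.
\end{equation}
For $j=0$, this gives $d_{i,0}-d_{i-1,0}=3^i-2^i$, whence
$$
\sum_{i\ge2}d_{i,0}\,t^{i-2}
=\frac1{1-t}\Bigl(\frac9{1-3t}-\frac4{1-2t}\Bigr)
=\frac{5-6t}{(1-t)(1-2t)(1-3t)}\,,
$$
as in (\ref{e1}). For $2j=i-1$, we have $d_{i,j}=0$ because $d_i$ is
antisymmetric, as in (\ref{e2}). For $0<2j\le i-2$, Eq.~(\ref{rec}) gives
$d_{i,j}=d_{i-1,j-1}+d_{i-1,j}$, as in (\ref{e3}). The claim follows by
induction on $i$.
\qed

The identity (\ref{split}), with denominators cleared, reads
$z-3x=(z-x-y)+(y-2x)$. Taking brackets in (\ref{split}) and applying
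Proposition \ref{gen} and Lemmas \ref{LF} and \ref{LH}, we get
$\T_r=F_r+H_r$. Theorem \ref{main} is proved.

\begin{remark}\rm
Iterating (\ref{rec}) gives a closed formula for the staircase: for
$0\le2j\le i-2$,
$$
e_{i,j}=\sum_{s=1}^{i-1}(3^{s+1}-2^{s+1})
\Bigl[\binom{i-1-s}{j}-\binom{i-1-s}{j-s}\Bigr]\,.
$$
For instance, $e_{8,3}=25+95+195+211=526$.
\end{remark}

\section{Appendix: The restriction equations}

If one starts from the same equations as \cite{LP}, then Lemmas \ref{push}
and \ref{bir} can be dropped, and Proposition \ref{gen} follows from the
computation below.

Let $\alpha,\beta$ be monic polynomials in $t$ with
$\deg\beta-\deg\alpha=r-1$, and put $\omega=\beta/\alpha$. For a
polynomial $T$ in the $S_i$, let $T(\omega)$ be its value under the
specialization given by $\omega(t)=\sum_iS_i\,t^{r-1-i}$. The method of
\cite[Theorem 2.4]{Rim} and \cite[Theorem 3.5]{FR1}, written out for $A_3$
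in \cite[Sect.~4]{LP}, characterizes $\T_r$ as the only polynomial $T$ of
weight $3r$ such that:
\begin{enumerate}
\item[(i)] $T(\omega)=0$ if $\alpha=1$;
\item[(ii)] $T(\omega)=\beta(a)\beta(2a)\beta(3a)$ if $\alpha=t-a$ and
$\beta$ vanishes at $2a$, $3a$ or $4a$;
\item[(iii)] $T(\omega)=0$ if $\alpha=(t-a_1)(t-a_2)$ and
$(t-2a_1)(t-2a_2)(t-a_1-a_2)$ divides $\beta$.
\end{enumerate}

Let $T$ be the bracket in Proposition \ref{gen}. Since $S_{r+l}$ is the
coefficient of $t^{-1}$ in $t^l\omega(t)$, we have
$$
T(\omega)=\frac1{(2\pi\sqrt{-1})^3}\oint\!\!\oint\!\!\oint
\frac{(y-x)(z-x)(z-y)\,\omega(x)\omega(y)\omega(z)}
{(y-2x)(z-2x)(z-x-y)}\,dx\,dy\,dz
$$
over the circles $|x|=R$, $|y|=3R$, $|z|=9R$, with $R$ large. We integrate
in $x$, then in $y$, then in $z$. The poles inside the $x$-circle are
roots of $\alpha$, which gives (i).

In case (ii), after setting $x=a$ the factors $y-x$ and $z-x$ cancel
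$\alpha(y)$ and $\alpha(z)$. Taking residues at $x=a$, $y=2a$ and $z=3a$,
the only poles enclosed, we get successively
$$
\frac{\beta(a)\beta(y)\beta(z)\,(z-y)}{(y-2a)(z-2a)(z-a-y)}\,,\qquad
\frac{\beta(a)\beta(2a)\beta(z)}{z-3a}\,,\qquad
\beta(a)\beta(2a)\beta(3a)\,.
$$

In case (iii), we may assume $a_1\ne a_2$, and by symmetry consider only
the residue at $x=a_1$. As $y-2a_1$ divides $\beta(y)$, the only pole
inside the $y$-circle is $y=a_2$. The residue there is a constant multiple
of $\beta(z)/\bigl((z-2a_1)(z-a_1-a_2)\bigr)$. This is a polynomial in
$z$, so its integral is zero. Hence $T=\T_r$.

\end{document}
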